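\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Cvx}{\mathrm{Cvx}_0(\R^n)}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\epi}{epi}

\begin{document}
\title{The Dirichlet problem for the polar Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all weak solutions of the Dirichlet problem for the homogeneous polar Monge--Amp\`ere equation of Artstein-Avidan and Rubinstein, for arbitrary geometric convex data, and prove their optimal interior regularity. For smooth strongly convex data we give a necessary and sufficient condition for the problem to have exactly one classical solution. Nothing is assumed about the growth of the data or of the solution.
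\end{abstract}

\section{Introduction}

Two convex functions on $\R^n$ can be joined by interpolating their Legendre transforms linearly, and the resulting path solves the homogeneous real Monge--Amp\`ere equation (see, e.g., \cite{RZ}). Let $\Cvx$ be the class of geometric convex functions, that is, lower semi-continuous convex $f:\R^n\to[0,\infty]$ with $f(0)=0$. Besides the Legendre transform $f\mapsto f^\star$, this class carries essentially one other order reversing involution \cite{AM}, the polarity transform
\[
f^\circ(y)=\inf\{c\ge0:\ip xy\le 1+cf(x)\text{ for all }x\}.
\]
Artstein-Avidan and Rubinstein \cite{AR} discovered that it linearizes the \emph{homogeneous polar Monge--Amp\`ere equation}
\begin{equation}\label{PMA}
\partial_t^2(1/u)+\big|\nabla(\dot u/u)\big|^2_{(\nabla^2u)^{-1}}=0,
\qquad u(0,\cdot)=u_0,\quad u(1,\cdot)=u_1 .
\end{equation}
Here $\dot u=\partial_tu$, $\nabla$ acts in $x$, and we write $u_t=u(t,\cdot)$. Let $\cS_2$ consist of the finite functions in $\Cvx$ that are $C^2$, with positive definite Hessian, away from the origin. Suppose that $u_0,u_1\in\cS_2$ are \emph{nonlinear at infinity}: on no ray do they stay within bounded distance of a linear function. Then \cite[Theorem 7.1]{AR} states that
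\begin{equation}\label{ubar}
\bar u_t=\big((1-t)u_0^\circ+tu_1^\circ\big)^\circ
\end{equation}
is the unique solution of \eqref{PMA} whose slices lie in $\cS_2$ and are nonlinear at infinity.

Our purpose is to describe what happens when these hypotheses are removed. For arbitrary data in $\Cvx$, a weak solution exists if and only if $u_0$ and $u_1$ have the same zero set, and then $\bar u$ is the largest one. If the zero set contains no line, the weak solutions correspond bijectively, through their recession functions, to the closed convex subsets of $[0,1]\times\R^n$ with two prescribed end slices. All of them are given by one formula (Theorem \ref{Main1}). They inherit $C^{1,1}$ regularity from the data, except on segments from the origin along which they are linear (Theorem \ref{Reg}), but they need not inherit $C^2$ regularity.

The classification leads to the optimal form of the theorem of \cite{AR}. For $u_0,u_1\in\cS_2$, let $\Omega_i$ be the image of $\R^n\setminus\{0\}$ under the polar gradient $\nabla^\circ u_i=\nabla u_i/(\ip x{\nabla u_i}-u_i)$. We prove in Theorem \ref{Main3} that \emph{\eqref{PMA} has exactly one classical solution if and only if}
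\begin{gather}
\text{every linear function that is $\le u_0^\circ+u_1^\circ$ on $\Omega_0\cap\Omega_1$ is $\le u_0^\circ+u_1^\circ$ on $\R^n$, and}\tag{H1}\label{H1}\\
\text{$u_0^\circ$ and $u_1^\circ$ are $C^2$ on $\Omega_0\cup\Omega_1$.}\tag{H2}\label{H2}
\end{gather}
The solution is then $\bar u$. In all other cases there is either no classical solution or a continuum of them. Both conditions hold if $\Omega_0=\Omega_1$. The data of \cite{AR} are those with $\Omega_0=\Omega_1=\R^n\setminus\{0\}$, and for them we obtain uniqueness with no condition on the solution at infinity. When \eqref{H1} and \eqref{H2} both fail, either alternative can occur, and we do not give a criterion that separates the two.

The polar subgradient of \cite{AR} has since been used in optimal transport \cite{ASW}, but we know of no later work on \eqref{PMA}. We rely on the projective description of $f\mapsto f^{\circ\star}$ due to Artstein-Avidan and Milman \cite{AM}, and on several ideas from the theory of the homogeneous real equation on bounded domains. These are its solution by convex hulls \cite{RT}, the viscosity characterizations of convex functions and convex envelopes \cite{ALL,OS}, and the transport of second derivative bounds along segments \cite{TU,CNS}. Regularity for the real equation on a slab was studied by Li and Wang \cite{LW}. What distinguishes the polar problem is a third piece of boundary, lying at spatial infinity, on which \eqref{PMA} prescribes nothing.

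Section \ref{SecSets} collects the facts on polarity that we need, and Section \ref{SecWeak} interprets weak solutions as convex sets. They are classified in Section \ref{SecDir}, and their regularity is proved in Section \ref{SecReg}. Section \ref{SecUniq} shows that \eqref{H1} is the exact condition for uniqueness among functions that are not affine on any half-line. Classical solutions are the subject of Section \ref{SecCl}, and Section \ref{SecEx} gives examples.

\section{Polars and convex sets}\label{SecSets}

Write $X=(z,s)$ for points of $\R^n\times[0,\infty)$, and put $e=(0,1)$ and $F(x,r)=(x/r,1/r)$ for $r>0$. For $f\in\Cvx$ let
\[
K_f=\epi f^{\circ\star}=\overline{\{(z,s):s>0,\ sf(z/s)\le1\}} .
\]
By \cite{AM} (see also \cite[\S2]{AR}), $f\mapsto K_f$ is an order reversing bijection from $\Cvx$ onto the closed convex subsets of $\{s\ge0\}$ that contain the ray $\R^+e$. The involution $F$ exchanges the parts of $\epi f$ and $K_f$ in the open half-space, and
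\begin{equation}\label{supp}
f^\circ(y)=\sup\{\ip zy-s:(z,s)\in K_f\}.
\end{equation}
It follows that the recession cone of $K_f$ is the closed cone generated by $f^{-1}(0)\times\{1\}$. The bottom of $K_f$ encodes the recession function $f^\infty(z)=\lim_{\lambda\to\infty}f(\lambda z)/\lambda$:
\[
B_f:=\{z:(z,0)\in K_f\}=\{f^\infty\le1\}=\partial f^\circ(0).
\]
We denote the support function of $B_f$ by $b_f$, so that $0\le b_f\le f^\circ$.

Call $f$ \emph{definite} if it is finite and vanishes only at $0$. Then $f^\circ$ is definite, $B_f$ is compact, and $f^\circ(\mu y)/\mu$ decreases to $b_f(y)$ as $\mu\downarrow0$. The set
\[
\Omega_f=\{y:f^\circ(y)>b_f(y)\}
\]
is open, and $\mu\Omega_f\subset\Omega_f$ for $\mu\ge1$. By \cite[Lemma 2.7]{AR}, $f$ is nonlinear at infinity exactly when $\Omega_f=\R^n\setminus\{0\}$. The supremum in \eqref{supp} is attained on the face
\[
E_f(y)=\{(z,\ip zy-f^\circ(y)):z\in\partial f^\circ(y)\},
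\]
which is nonempty and is bounded locally uniformly in $y$. It meets $\{s=0\}$ if and only if $y\notin\Omega_f$.

\begin{definition}
$\cS_0$ is the class of definite functions that are not affine on any half-line.
\end{definition}

This class contains all finite strictly convex functions in $\Cvx$, and in particular $\cS_2$.

\begin{lem}\label{S0}
A definite $f$ belongs to $\cS_0$ if and only if no face $E_f(y)$ meets both $\{s=0\}$ and $\{s>0\}$, and every ray from the origin meets $\Omega_f$.
\end{lem}

\begin{proof}
A half-line in the graph of $f$ has positive slope. The half-line $\{(x+\lambda z,r+\lambda):\lambda\ge0\}$, $r>0$, is mapped by $F$ to the half-open segment from $F(x,r)$ to $(z,0)$. Also, $F$ maps the graph, with the origin removed, onto $\partial K_f\cap\{s>0\}$. So $f\notin\cS_0$ if and only if some supporting hyperplane touches $K_f$ in both $\{s=0\}$ and $\{s>0\}$. Its outer normal is, up to scaling, either $(y,-1)$ or $(y,0)$ with $y\ne0$. Since $e$ is a recession direction, in the second case the condition reads $\sup_{K_f}\ip zy=b_f(y)$. This supremum is $\lim_{\mu\to\infty}f^\circ(\mu y)/\mu$, so the equality says that $\R^+y$ misses $\Omega_f$.
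\end{proof}

The next lemma is a local version of \cite[Propositions 4.2 and 5.2]{AR}.

\begin{lem}\label{smooth}
Let $u_t$ be a family of definite functions and $w_t=u_t^\circ$. If $u$ is $C^2$ with $\nabla^2u>0$ near $(t,x)$, $x\ne0$, then $w$ is $C^2$ with $\nabla^2w>0$ near $(t,y)$, where $y=\nabla^\circ u_t(x)$. At these points $\nabla w=x/u$ and $\ip y{\nabla w}-w=1/u$.
\end{lem}

\begin{proof}
As $u_t$ is not linear on $[0,x]$, we have $\sigma:=\ip x{\nabla u}-u>0$. The $x$-differential of $y=\nabla u/\sigma$ is $\sigma^{-1}(I-yx^T)\nabla^2u$, and $1-\ip xy=-u/\sigma\ne0$. Thus $(t,x)\mapsto(t,y)$ is a local $C^1$ diffeomorphism. The tangent plane to $u_t$ at $x$ is $\sigma(\ip\cdot y-1)$, so $w(t,y)=1/\sigma$ and $w$ is $C^1$. The nonnegative function $(t',y')\mapsto u(t',x)w(t',y')-\ip x{y'}+1$ vanishes at $(t,y)$. Hence $\nabla w=x/u$, $\dot w=-w\dot u/u$ and $\ip y{\nabla w}-w=1/u$. In particular $w$ is $C^2$. Finally, $x\mapsto x/u$ has Jacobian $-\sigma/u^{n+1}\ne0$, so $\nabla^2w$ is nonsingular.
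\end{proof}

For $f\in\cS_2$ we get $\Omega_f=\nabla^\circ f(\R^n\setminus\{0\})$, in agreement with the introduction. Indeed, if $y\in\Omega_f$ then $E_f(y)$ contains a point $F(x,f(x))$, so $(\ip\cdot y-1)/f^\circ(y)$ is tangent to $f$ at $x$ and $y=\nabla^\circ f(x)$. Conversely, if $y=\nabla^\circ f(x)$ then $f^\circ(\mu y)/\mu$ has derivative $1/f(x)>0$ at $\mu=1$. Thus
\begin{equation}\label{onOmega}
f^\circ\in C^2(\Omega_f),\qquad \nabla^2f^\circ>0\ \text{ and }\ \ip y{\nabla f^\circ}-f^\circ>0\ \text{ on }\Omega_f\qquad(f\in\cS_2).
\end{equation}

\section{Weak solutions}\label{SecWeak}

For convex functions, the homogeneous real Monge--Amp\`ere equation can be written as $\lambda_{\min}(D^2u)=0$, where $D$ differentiates in all variables \cite{OS}. The polar counterpart of $D^2$ is the matrix that appears in \cite[Theorem 5.4]{AR},
\[
M[\phi]=D^2\phi-\frac{\dot\phi}{\phi}\,(dt\otimes d\phi+d\phi\otimes dt)
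=\begin{pmatrix}-\phi^2\partial_t^2(1/\phi)&\phi\nabla(\dot\phi/\phi)^T\\ \phi\nabla(\dot\phi/\phi)&\nabla^2\phi\end{pmatrix}.
\]
If $\nabla^2u>0$, its Schur complement in $M[u]$ is $-u^2$ times the left side of \eqref{PMA}. So the equation is equivalent to the degenerate elliptic equation
\begin{equation}\label{lmin}
\lambda_{\min}(M[u])=0 .
\end{equation}

\begin{lem}\label{curv}
Let $\phi>0$ be $C^2$ near $p=(t,x)$. Put $G_\phi(t,z,s)=s\phi(t,z/s)$ and $P=(t,F(x,\phi(p)))$. There is a linear isomorphism $V\mapsto v$ of $\ker dG_\phi(P)$ onto $\R^{1+n}$ such that
\[
D^2G_\phi(P)(V,V)=M[\phi](p)(v,v)/\phi(p).
\]
\end{lem}

\begin{proof}
Along the line through $P$ with direction $V=(\tau,\zeta,\eta)$, the point $x=z/s$ satisfies $x'=\xi:=(\zeta-\eta x)/s$ and $x''=-2\eta\xi/s$. With $v=(\tau,\xi)$ we get
\[
G_\phi'=\eta\phi+s\,d\phi(v),\qquad G_\phi''=sD^2\phi(v,v)+2\eta\tau\dot\phi .
\]
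On $\ker dG_\phi$ we have $\eta=-s\,d\phi(v)/\phi$, and both assertions follow.
\end{proof}

The set $\{G_\phi\le1\}$ is the image of $\epi\phi$ under $\mathrm{id}\times F$. Conversely, consider a domain with $C^2$ boundary near $(t,X)$, $s>0$, whose outer normal $(\tau,\nu)$ there satisfies
\begin{equation}\label{transv}
\ip\nu X>0 .
\end{equation}
By the implicit function theorem, it coincides near $(t,X)$ with $\{G_\phi\le1\}$ for some $C^2$ function $\phi>0$.

A \emph{path} is a family $u_t\in\Cvx$, $0\le t\le1$, whose epigraphs vary continuously in the sense of Painlev\'e--Kuratowski. For finite $u$ this just means that $u$ is continuous \cite[Theorem 7.17]{RW}. We abbreviate $K_{u_t}$ to $K_t$, and define $B_t,b_t,\Omega_t,E_t$ likewise. Since $F$ is a homeomorphism of the open half-space and all our sets are stable under upward translation, $u$ is a path exactly when $t\mapsto K_t$ is continuous. In this case
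\[
\K_u=\{(t,X):0\le t\le1,\ X\in K_t\}
\]
is closed. The slices of a closed convex set vary continuously, so every closed convex subset of $[0,1]\times\{s\ge0\}$ containing $[0,1]\times\R^+e$ arises from a path.

Test functions $\phi$ are $C^2$ and touch $u$ locally at points $p=(t,x)$ with $0<t<1$ and $0<u(p)<\infty$.

\begin{prop}\label{sub}
For a finite path $u$, the set $\K_u$ is convex if and only if $M[\phi](p)\ge0$ whenever $\phi$ touches $u$ from above at $p$.
\end{prop}

\begin{proof}
The function $N(t,z,s)=su(t,z/s)$ is continuous on $\{s>0\}$, and is convex and $1$-homogeneous in $X$. The set $\K_u$ is the closure of the open set $O=\{0<t<1,\ s>0,\ N<1\}$.

Let $\K_u$ be convex and let $\phi$ touch from above, so that $N\le G_\phi$ near $P$. If $M[\phi](p)\not\ge0$, Lemma \ref{curv} gives a small $V$ with $P\pm V\in O$. Then $P$ is interior to $\K_u$, which contradicts $N(P)=1$ and homogeneity.

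For the converse we show that $O$ is convex. Its slices are convex, so consider a segment $(t,X(t))$, $t_0\le t\le t_1$, with endpoints in $O$. For small $\eps>0$ the tube
\[
T=\{(t,X):t_0\le t\le t_1,\ |X-X(t)|\le\eps(1+t^2)\}
\]
lies in $\{s>0\}$, and its end slices lie in $O$. Suppose that $m=\max_TN\ge1$. The maximum is attained at some $(t^*,X^*)$ with $t_0<t^*<t_1$. A subgradient $\nu$ of $N(t^*,\cdot)$ at $X^*$ satisfies $\ip\nu{X^*}=m$, and $\ip\nu\cdot\le m$ on the slice of $T$. Hence $X^*$ is the boundary point of this ball with outer normal $\nu$, and \eqref{transv} holds.

Dilate $T$ by $1/m$ in the variable $X$. Near $P=(t^*,X^*/m)$ the dilated tube has the form $\{G_\phi\le1\}$, and $\phi$ touches $u$ from above. The curve
\[
\gamma(t)=\big(t,\ m^{-1}\big(X(t)+\eps(1+t^2)\nu/|\nu|\big)\big)
\]
lies in $\{G_\phi=1\}$ and $\gamma''$ points strictly outwards. Thus $D^2G_\phi(\gamma',\gamma')=-dG_\phi(\gamma'')<0$ at $P$. By Lemma \ref{curv} this contradicts the hypothesis. So $T\subset O$.
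\end{proof}

\begin{definition}
A path $u$ is a \emph{subsolution} if $\K_u$ is convex. It is a \emph{weak solution} if, in addition, $\lambda_{\min}(M[\phi](p))\le0$ whenever $\phi$ touches $u$ from below at $p$.
\end{definition}

By Proposition \ref{sub}, a finite path is a weak solution precisely when it is a viscosity solution of \eqref{lmin} in $\{0<t<1,\ u>0\}$ in the usual sense.

\begin{prop}\label{super}
A subsolution $u$ is a weak solution if and only if $\K_u$ has no extreme point in $\{0<t<1,\ s>0\}$.
\end{prop}

\begin{proof}
Suppose that $\phi$ touches $u$ from below and $M[\phi](p)>0$. Then $\K_u\subset\{G_\phi\le1\}$ near $P$. By Lemma \ref{curv} the latter set contains no segment centered at $P$, so $P$ is extreme.

Conversely, let $P_0=(t_0,X_0)$ be extreme, and let $\Delta\subset\{0<t<1,\ s>0\}$ be a closed ball centered at $P_0$. The convex hull of the compact set $(\K_u\cap\partial\Delta)\cup\{(t_0,0)\}$ does not contain $P_0$. So some linear function $\ell=\tau t+\ip\nu X$ is larger at $P_0$ than anywhere on this set, and in particular $\ip\nu{X_0}>0$. For small $\eps>0$, the maximum of $\ell+\eps|\cdot-P_0|^2$ over $\K_u\cap\Delta$ is attained at a point $P=(t,X)$ interior to $\Delta$, and the gradient $(\tau',\nu')$ of this function at $P$ satisfies $\ip{\nu'}{X_0}>0$.

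Near $P$, the set $\K_u$ is thus contained in a ball that has $P$ on its boundary, with outer normal $(\tau',\nu')$. As $\K_u$ contains $P_0$, $(0,0)$ and $(1,0)$, we have $cX_0\in K_t$ for some $c>0$. Hence $\ip{\nu'}X\ge c\ip{\nu'}{X_0}>0$, and the ball is locally $\{G_\phi\le1\}$. Then $\phi$ touches $u$ from below, and $M[\phi]>0$ by Lemma \ref{curv}.
\end{proof}

\section{The Dirichlet problem}\label{SecDir}

On a bounded strictly convex domain, the real equation is solved by taking the convex hull of the boundary data \cite{RT}. Here $\K_u$ also has a bottom,
\[
\B_u=\{(t,z):z\in B_t\}=\{(t,z):u_t^\infty(z)\le1\}.
\]
Given $u_0,u_1$, call $\B\subset[0,1]\times\R^n$ \emph{admissible} if it is closed and convex, with slices $B_0$ at $t=0$ and $B_1$ at $t=1$. We write $b_t(y)=b(t,y)$ for the support function of its slice at $t$. It is concave in $t$. We use the convention $0\cdot\infty=0$.

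\begin{thm}\label{Main1}
Let $u_0,u_1\in\Cvx$. A weak solution with these boundary values exists if and only if $u_0^{-1}(0)=u_1^{-1}(0)$. Suppose that this holds, and call the common zero set $Z$.

(i) The path $\bar u$ in \eqref{ubar} is a weak solution, and is the largest subsolution with these data.

(ii) If $Z$ contains no line, then $u\mapsto\B_u$ is a bijection from the weak solutions onto the admissible sets. Its inverse is given by
\begin{equation}\label{formula}
u_t^\circ(y)=\sup\big\{\lambda_0u_0^\circ(y)+\lambda_1u_1^\circ(y)+\lambda b(\tau,y)\big\},
\end{equation}
where the supremum is over $\lambda_0,\lambda_1,\lambda,\tau\in[0,1]$ with $\lambda_0+\lambda_1+\lambda=1$ and $\lambda_1+\lambda\tau=t$.

(iii) If $Z$ contains a line, then every subsolution with these data is a weak solution.
\end{thm}

\begin{proof}
All nonempty parallel slices of a closed convex set have the same recession cone. So the zero set of a subsolution does not depend on $t$.

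Assume now that the zero sets agree, and let $R$ be the common recession cone of $C_0=\{0\}\times K_0$ and $C_1=\{1\}\times K_1$. Let $\B$ be admissible. Then $C_2=\B\times\{0\}$ has recession cone $R\cap\{s=0\}$. We use \cite[Theorem 9.8]{Ro}: if recession vectors of finitely many closed convex sets, one from each, can sum to zero only when each lies in the lineality space of its set, then the closed convex hull of the sets is their convex hull plus the sum of their recession cones. The hypothesis holds here, because $R\cap(-R)\subset\{s=0\}$. Hence
\begin{equation}\label{hull}
\K:=\overline{\conv}(C_0\cup C_1\cup C_2)=\conv(C_0\cup C_1\cup C_2)+R .
\end{equation}
The right side shows that $\K$ meets $\{t=0\}$, $\{t=1\}$ and $\{s=0\}$ in $C_0$, $C_1$ and $C_2$, respectively, and that all its extreme points lie in these three sets. By Proposition \ref{super}, $\K=\K_u$ for a weak solution $u$ with the given data and with $\B_u=\B$. For $y\in Z^\circ$ the function $\ip zy-s$ is nonpositive on $R$, so \eqref{formula} follows from \eqref{supp} and \eqref{hull}. For $y\notin Z^\circ$ both sides of \eqref{formula} are infinite.

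Since $B_0$ and $B_1$ have the same recession cone, the set $\bar\B$ with slices $(1-t)B_0+tB_1$ is closed \cite[Corollary 9.8.1]{Ro}, hence admissible. For this set \eqref{formula} reduces to \eqref{ubar}, and $\K=\overline{\conv}(C_0\cup C_1)$ is contained in $\K_v$ for every subsolution $v$. This proves existence and (i).

Let $u$ be any weak solution. Then $\B_u$ is admissible and $\K_u$ has recession cone $R$. If $Z$ contains no line, neither does $\K_u$. So $\K_u$ is the convex hull of its extreme points plus $R$ \cite[Theorem 18.5]{Ro}. By Proposition \ref{super} it equals the set \eqref{hull} built from $\B_u$, which proves (ii). If $Z$ contains a line, then for any subsolution $\K_u$ contains a line and has no extreme points. This gives (iii).
\end{proof}

\begin{rem}
In case (ii) there are always infinitely many weak solutions, even for $u_0=u_1=|x|^2$. Indeed, no slice of an admissible set is all of $\R^n$, so the set can be enlarged by adjoining a point $(\frac12,z)$ and taking the closed convex hull.
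\end{rem}

\emph{From now on the data are definite.} Then $R=\R^+e$, and admissible sets are compact. Every weak solution has definite slices, since $u\le\bar u$. We write
\[
w_t=u_t^\circ,\qquad \bar w_t=(1-t)w_0+tw_1,\qquad \bar b_t=(1-t)b_0+tb_1 .
\]
By \eqref{formula}, $w(\cdot,y)$ is the least concave majorant of the upper semi-continuous function equal to $b(\cdot,y)$ on $(0,1)$ and to $w_i(y)$ at $i=0,1$. It is therefore continuous on $[0,1]$, and affine on any interval where $w>b$. Being convex in $y$, both $w$ and $b$ are jointly continuous.

\begin{lem}\label{decomp}
Let $u$ be a weak solution, $0<t<1$ and $X\in E_t(y)$. Let $L$ be an affine majorant of $w(\cdot,y)$ with $L(t)=w(t,y)$. Then $(t,X)$ is a convex combination
\[
(t,X)=\lambda_0(0,X_0)+\lambda_1(1,X_1)+\lambda(\tau,z,0),\qquad X_i\in K_i,\quad z\in B_\tau .
\]
If $\lambda_i>0$ then $X_i\in E_i(y)$ and $L(i)=w_i(y)$. If $\lambda>0$ then $L(\tau)=b(\tau,y)$.
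\end{lem}

\begin{proof}
The affine function $(t',z',s')\mapsto\ip{z'}y-s'-L(t')$ is nonpositive on $\K_u$, vanishes at $(t,X)$, and decreases strictly in the direction $e$. Decompose $(t,X)$ according to \eqref{hull}. The term in $R$ must be zero, and the function must vanish at each point of positive weight.
\end{proof}

\section{Second order regularity}\label{SecReg}

An admissible set may be as rough as any convex body. Nevertheless, the regularity of the data propagates along segments, as it does for the real equation \cite{TU,CNS}.

\begin{thm}\label{Reg}
Let $u_0,u_1$ be definite and of class $C^{1,1}_{\rm loc}(\R^n\setminus\{0\})$. Then every weak solution is $C^{1,1}_{\rm loc}$, jointly in $(t,x)$, on the open set where $0<t<1$ and $u_t$ is not linear on $[0,x]$.
\end{thm}

\begin{proof}
The set in question is $\{0<t<1,\ u_t(x)>2u_t(x/2)\}$. Let $(t,x)$ range over a compact subset of it, and let $c$ denote positive constants that are uniform on this subset. For $p\in\partial u_t(x)$ we have
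\[
\sigma:=\ip xp-u_t(x)\ge u_t(x)-2u_t(x/2)\ge c .
\]
So $y=p/\sigma$ is bounded, and $X=F(x,u_t(x))$ lies in $E_t(y)$. Apply Lemma \ref{decomp} to $P=(t,X)$. Since $s(X)\ge c$, one of the numbers $\lambda_is(X_i)$ is at least $c$, say for $i=1$. The faces $E_1(y)$ are uniformly bounded. Hence $\lambda_1\ge c$, and $X_1$ lies in a fixed compact part of the $C^{1,1}$ hypersurface $\partial K_1\cap\{s>0\}$. Thus $K_1$ contains a ball of radius $c$ with $X_1$ on its boundary.

Write $P=\lambda_1(1,X_1)+(1-\lambda_1)P'$ with $P'\in\K_u$. As $\lambda_1\le t\le1-c$, the point $P'$ is bounded, and its time coordinate is at most $t$. The cone with apex $P'$ over the ball lies in $\K_u$, and is an affine image of a fixed circular cone, with bounded distortion. The point $P$ lies on its lateral surface, at distance at least $c$ from the apex and the base. So $\K_u$ contains a ball in $\R^{n+2}$ of radius $c$ with $P$ on its boundary.

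A convex hypersurface with locally uniform interior tangent balls is $C^{1,1}_{\rm loc}$. The normal to $\K_u$ at $P$ is that of the cone, so its $X$-component is nonzero, and is therefore a positive multiple of $(y,-1)$. Since $\ip{(y,-1)}X=w_t(y)>0$, condition \eqref{transv} holds. The implicit function theorem now shows that $u$ is $C^{1,1}_{\rm loc}$.
\end{proof}

Example \ref{ex2} shows that $C^{1,1}$ cannot be improved to $C^2$, even for $\bar u$ and real analytic data.

\section{Uniqueness}\label{SecUniq}

In this section $u_0,u_1\in\cS_0$, and we look for weak solutions \emph{in $\cS_0$}, meaning that all slices lie in $\cS_0$. By Lemma \ref{S0}, every ray from the origin eventually lies in $\Omega_0\cap\Omega_1$.

For an admissible set $\B$, put $\theta=t/(1-t)$ and $\beta(\theta,y)=b(t,y)/(1-t)$, and define
\begin{align*}
Q(y,r)&=\max_{\theta\ge0}\,\big(\beta(\theta,y)-\theta r\big),&& r>b_1(y),\\
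q(y)&=\max\{w_0(y),\,Q(y,w_1(y))\},&& y\in\Omega_1 .
\end{align*}
Thus $Q(y,r)$ is the least $c$ such that $\ip zy\le(1-t)c+tr$ on $\B$. Likewise, $(1-t)q(y)+tw_1(y)$ is the lowest affine majorant of $w(\cdot,y)$ that equals $w_1(y)$ at $t=1$. The function $Q$ is convex and $1$-homogeneous, and $Q\ge\beta(0,\cdot)=b_0$. Since $\beta(\theta,\cdot)/\theta\to b_1$ locally uniformly as $\theta\to\infty$, the maximizers $\theta$ exist and are locally bounded, and a limit of maximizers is a maximizer. Where $\partial_rQ$ exists, the only maximizer is $-\partial_rQ$. Reversing time defines in the same way a function $\tilde q$ on $\Omega_0$.

\begin{lem}\label{crit0}
If a weak solution $u$ is in $\cS_0$, then
\begin{equation}\label{C}
b(t,y)<\bar w(t,y)\qquad\text{for all }t\in[0,1],\ y\in\Omega_0\cap\Omega_1 .
\end{equation}
Conversely, suppose that \eqref{C} holds, that the maximizer for $Q(y,w_1(y))$ is unique for each $y\in\Omega_1\setminus\Omega_0$, and that the same is true with time reversed. Then $u$ is in $\cS_0$.
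\end{lem}

\begin{proof}
Let $u$ be in $\cS_0$ and $y\in\Omega_0\cap\Omega_1$. For $\mu\ge1$ put $m(\mu)=\max_t(b-\bar w)(t,\mu y)$. Suppose that $m(\mu)=0$. Then $w(\cdot,\mu y)=\bar w(\cdot,\mu y)$. At a maximum point $t$, the face $E_t(\mu y)$ meets $\{s=0\}$, and it contains $(1-t)E_0(\mu y)+tE_1(\mu y)\subset\{s>0\}$. This contradicts Lemma \ref{S0}.

So if \eqref{C} fails at $y$, continuity gives $m(\mu)>0$ for all $\mu\ge1$. Then $\bar w(\cdot,\mu y)+m(\mu)$ majorizes $w(\cdot,\mu y)$, which forces $w=b$ at a maximum point. The compact sets $\{t:\mu y\notin\Omega_t\}$ are therefore nonempty, and they decrease with $\mu$. For $t$ in their intersection, $\R^+y$ misses $\Omega_t$. This again contradicts Lemma \ref{S0}.

For the converse, \eqref{C} gives $\Omega_0\cap\Omega_1\subset\Omega_t$, so every ray meets $\Omega_t$. Suppose that $0<t<1$, that $w_t(y)=b_t(y)$, and that $X\in E_t(y)$ has $s(X)>0$. In Lemma \ref{decomp} we may assume, reversing time if necessary, that $\lambda_1s(X_1)>0$. Then $L(1)=w_1(y)$, and $y\in\Omega_1$ because $u_1\in\cS_0$. Since $y\notin\Omega_t$ we get $y\notin\Omega_0$, that is, $w_0(y)=b_0(y)$. Some point of positive weight in the decomposition has time $t'<t$. So $L$ meets $b(\cdot,y)$ at both $t'$ and $t$, and $Q(y,w_1(y))$ has two maximizers, a contradiction.
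\end{proof}

The set of directions in which $\B$ differs from $\bar\B$ splits into two open parts.

\begin{lem}\label{split}
Let $\B$ be admissible, and put
\[
D=\{y:b(t,y)>\bar w(t,y)\text{ for some }t\},\qquad U=\{y:b(t,y)>\bar b(t,y)\text{ for some }t\}.
\]
Assume that $D\cap\Omega_0\cap\Omega_1=\emptyset$. Then $U$ is the disjoint union of the open cones $U_0$ and $U_1$ generated by $D\cap\Omega_0$ and $D\cap\Omega_1$. Each ray in $U_1$ meets $D$ in an open segment $(0,y^*)$ with $y^*\in\Omega_1\setminus\Omega_0$, and symmetrically for $U_0$.
\end{lem}

\begin{proof}
The set $D\subset U$ is open, and $\mu D\subset D$ for $0<\mu\le1$. A ray in $U$ meets $D$, because $\bar w(t,\mu y)/\mu\to\bar b(t,y)$ as $\mu\downarrow0$. It eventually lies in $\Omega_0\cap\Omega_1$, so it meets $D$ in a bounded segment $(0,y^*)$. At $y^*$ we have $\bar w\ge b>\bar b$ for some $t$, whence $y^*\in\Omega_0\cup\Omega_1$. The segment meets $\Omega_i$ if and only if $y^*\in\Omega_i$. Finally, $y^*$ is not in the open set $\Omega_0\cap\Omega_1$, since the segment misses that set.
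\end{proof}

\begin{thm}\label{Main2}
Let $u_0,u_1\in\cS_0$. Then $\bar u$ is a weak solution in $\cS_0$. It is the only one if \eqref{H1} holds, and otherwise there is a continuum of them. Condition \eqref{H1} holds whenever $\overline{\Omega_0}=\overline{\Omega_1}$.
\end{thm}

\begin{proof}
For $\bar\B$, condition \eqref{C} is clear, and $\beta=b_0+\theta b_1$ has the single maximizer $\theta=0$. So $\bar u$ is in $\cS_0$ by Lemma \ref{crit0}.

Assume \eqref{H1}, and let $u$ be a weak solution in $\cS_0$. For $z\in B_{1/2}$, \eqref{C} gives $\ip{2z}\cdot\le w_0+w_1$ on $\Omega_0\cap\Omega_1$, hence everywhere. Rescaling towards the origin gives $\ip{2z}\cdot\le b_0+b_1$. Thus $b_{1/2}=\bar b_{1/2}$, and concavity in $t$ gives $b=\bar b$. By Theorem \ref{Main1}, $u=\bar u$.

Suppose next that $\ip{z^*}\cdot$ violates \eqref{H1}. Lemma \ref{split} applies to the convex hull of $\bar\B$ and $(\frac12,\frac12z^*)$, for which the two sets are
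\[
D^*=\{\ip{z^*}\cdot>w_0+w_1\}\ne\emptyset,\qquad U=\{\ip{z^*}\cdot>b_0+b_1\}.
\]
The cone $U$ is convex, hence connected, so we may assume that $U=U_1$. Then $D^*$ misses $\Omega_0$ and meets $\Omega_1$. As $D^*$ is open, this proves $\overline{\Omega_0}\ne\overline{\Omega_1}$.

Put $a=\ip{z^*}\cdot-b_0$. On a ray in $U$ we have $w_0=b_0$ on $[0,y^*]$, so $a>w_1$ on $(0,y^*)$ and $a(y^*)=w_1(y^*)$. Hence $a\le w_1$ beyond $y^*$. Outside $U$ we have $a\le b_1\le w_1$. Therefore
\[
D^*=\{a>w_1\}.
\]
For $0<\eps\le1$ and $0\le\theta\le\eps$, let $\varphi(\theta)=\theta-\frac23\eps^{-1/2}\theta^{3/2}\in[0,\theta]$. Let $\B^\eps$ be the convex hull of $\bar\B$ and the points
\[
\big(t,\ (1-t)\big[(1-\varphi(\theta))z+\varphi(\theta)z^*\big]\big),\qquad z\in B_0,\quad 0\le\theta=\tfrac t{1-t}\le\eps .
\]
This set is admissible, and we now let $b,Q,q,\tilde q$ refer to it. Testing on the generating points, we find
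\[
Q(y,r)=b_0(y)+\max_{0\le\theta\le\eps}\big(\varphi(\theta)a(y)-\theta r\big)=b_0(y)+\eps\Psi(a(y),r),
\]
where $\Psi(a,r)=(a-r)^3/(3a^2)$ for $a>r$, and $\Psi(a,r)=0$ for $a\le r$. The function $\Psi$ is $C^2$ on $\{r>0\}$. In particular, the maximizers for $Q$ are unique.

For $y\in\Omega_0$ we have $a(y)\le w_1(y)$, and testing on the generating points gives $b(t,y)\le(1-t)b_0(y)+tw_1(y)$. This implies \eqref{C}. It also gives $b(\cdot,y)=\bar b(\cdot,y)$ for $y\in\Omega_0\setminus\Omega_1$, so the time-reversed maximizers are unique there. By Lemma \ref{crit0}, the solution attached to $\B^\eps$ is in $\cS_0$. Since $w_0=b_0$ on $D^*$, we have also shown that
\begin{equation}\label{qeps}
q=w_0+\eps\Psi\big(\ip{z^*}\cdot-w_0,\ w_1\big)\ \text{ on }\Omega_1,\qquad \tilde q=w_1\ \text{ on }\Omega_0 .
\end{equation}
As $D^*\cap\Omega_1\ne\emptyset$, different values of $\eps$ give different solutions.
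\end{proof}

\section{Classical solutions}\label{SecCl}

Now let $u_0,u_1\in\cS_2$. A \emph{classical solution} is a continuous function $u$ on $[0,1]\times\R^n$, with all $u_t\in\cS_2$, that is $C^2$ and satisfies \eqref{PMA} on $(0,1)\times(\R^n\setminus\{0\})$. By ellipticity of \eqref{lmin}, the classical solutions are exactly the weak solutions that have this regularity and have slices in $\cS_2$.

\begin{lem}\label{crit2}
A weak solution is classical if and only if \eqref{C} holds, $q\in C^2(\Omega_1)$ and $\tilde q\in C^2(\Omega_0)$. In this case $Q(y,w_1(y))$ has a unique maximizer for every $y\in\Omega_1\setminus\Omega_0$.
\end{lem}

\begin{proof}
Let $0<t<1$ and $y\in\Omega_t$. Then $w(\cdot,y)>b(\cdot,y)$ on $[t,1]$ or on $[0,t]$. Otherwise $w(\cdot,y)$ would be affine on an interval around $t$, and equal to the concave function $b(\cdot,y)$ at both ends, giving $b(t,y)\ge w(t,y)$. In the first case $y\in\Omega_1$. By continuity $w(\cdot,y')$ is then affine on a fixed neighborhood of $[t,1]$ in $[0,1]$ for all $y'$ near $y$, so
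\begin{equation}\label{local}
w(t',y')=(1-t')q(y')+t'w_1(y')\qquad\text{for $(t',y')$ near $(t,y)$.}
\end{equation}
The second case is symmetric.

Let $u$ be classical. Lemma \ref{crit0} gives \eqref{C}. For $y\in\Omega_1$, the first case occurs when $t$ is close to $1$. So $q$ is $C^2$ near $y$, by \eqref{local} and by \eqref{onOmega} for $u_t$ and $u_1$. The same argument applies to $\tilde q$.

Conversely, assume the three conditions. Let $y\in\Omega_1\setminus\Omega_0$, so that $q(y)=Q(y,w_1(y))$, and let $\theta$ be a maximizer. For $\mu$ near $1$,
\[
q(\mu y)/\mu+\theta\,w_1(\mu y)/\mu\ge\beta(\theta,y),
\]
with equality at $\mu=1$. The derivative of the left side vanishes there, and this determines $\theta$, because $\ip y{\nabla w_1}-w_1>0$. The same holds with time reversed, so $u$ is in $\cS_0$ by Lemma \ref{crit0}.

Fix $0<t<1$ and $x\ne0$, and put $X=F(x,u_t(x))\in\partial K_t$. We claim that $K_t$ has no outer normal of the form $(y,0)$, $y\neq 0$, at $X$. Suppose it does, and put $h_\tau=\sup_{K_\tau}\ip zy=\lim_{\mu\to\infty}w_\tau(\mu y)/\mu$. By \eqref{C}, $w=\bar w>b$ on $[0,1]\times(\Omega_0\cap\Omega_1)$. Hence $h_\tau=(1-\tau)h_0+\tau h_1>b_\tau(y)$ for all $\tau$, and these numbers are finite because $h_t$ is. When $(t,X)$ is decomposed according to \eqref{hull}, the weight of $C_2$ must therefore vanish, and $h_i$ is attained on $K_i$ for $i=0,1$. Then $\partial K_i$ contains a vertical half-line, so $u_i$ is linear on a segment. This is impossible in $\cS_2$, and the claim follows.

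Thus $X\in E_t(y)$ for some $y$, and $y\in\Omega_t$ since $u_t\in\cS_0$. By symmetry we may assume \eqref{local}. So $w$ is $C^2$ near $(t,y)$. For $t'<t$ close to $t$ we have, near $y$,
\[
w_t=\frac{1-t}{1-t'}\,w_{t'}+\frac{t-t'}{1-t'}\,w_1 ,
\]
so $\nabla^2w_t(y)>0$. The face $E_t(y)$ is the single point $(\nabla w_t,\ip y{\nabla w_t}-w_t)$, whence $x=\nabla^\circ w_t(y)$. Lemma \ref{smooth}, applied to $w$, shows that $u$ is $C^2$ with $\nabla^2u>0$ near $(t,x)$.
\end{proof}

To characterize unique solvability, we must also rule out a unique classical solution different from $\bar u$.

\begin{prop}\label{deform}
If there is a classical solution $u\ne\bar u$, then there is a continuum of classical solutions with the same data.
\end{prop}

\begin{proof}
By \eqref{C}, Lemma \ref{split} applies to $\B=\B_u\ne\bar\B$. We may assume that $D_1:=D\cap\Omega_1$ is nonempty. This open set misses $\Omega_0$, and on it $q(y)=Q(y,w_1(y))>w_0(y)=b_0(y)$.

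\emph{Step 1: the function $Q$.} By \eqref{onOmega}, the map $(\lambda,y)\mapsto(\lambda y,\lambda w_1(y))$ is a local $C^2$ diffeomorphism on $(0,\infty)\times D_1$. Its image $\Gamma$ is open, and $Q$ is $C^2$ on $\Gamma$ because $Q(\lambda y,\lambda w_1(y))=\lambda q(y)$. Let $y\in U_1$, and write $y^*=\mu^*y$ in Lemma \ref{split}. The fiber of $\Gamma$ over $y$ is the interval $(b_1(y),r^*)$, where $r^*=w_1(y^*)/\mu^*$. On $\Gamma$ the maximizer $\vartheta=-\partial_rQ$ is $C^1$ and nonincreasing in $r$. It is positive, since $Q>b_0$ there.

A point $y'\in\partial D\cap\Omega_1$ is a limit of points of $D_1$, so it lies neither in $\Omega_0$ nor in $D$. Hence $Q(y',w_1(y'))=b_0(y')$, and by Lemma \ref{crit2} the only maximizer is $0$. Consequently
\begin{equation}\label{tozero}
\vartheta(y,w_1(y))\to0\qquad\text{as }D_1\ni y\to y'\in\partial D\cap\Omega_1 .
\end{equation}
Taking $y'=y^*$ and using homogeneity, we see that $\vartheta(y,r)\to0$ as $r\uparrow r^*$.

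\emph{Step 2: a smaller admissible set.} Let $b^0(t,y)$ equal $b(t,y)$ for $y\in U_0$, and $\bar b(t,y)$ otherwise. This function is concave in $t$ and homogeneous in $y$, and it is continuous because $b=\bar b$ on $\partial U_0$. Near each $y$, the function $b^0(t,\cdot)$ has a convex minorant that agrees with it at $y$, namely $b_t$ or $\bar b_t$. So it is convex in $y$. Thus $b^0$ defines an admissible set $\B^0\subset\B$, and $b^0=b$ outside $U_1$.

Fix $y_0\in D_1$ and $0<\theta_0<\vartheta(y_0,w_1(y_0))$. For $\eps>0$ put $\psi(\theta)=\theta+\eps(\theta-\theta_0)_+^3$. Let $\B^\eps$ be the closed convex hull of $\B^0$ and the points
\[
\Big(t',\frac{1-t'}{1-t}\,z\Big),\qquad (t,z)\in\B,\quad t<1,\quad \frac{t'}{1-t'}=\psi\Big(\frac t{1-t}\Big).
\]
Each such point lies on the segment from $(t,z)$ to $(1,0)\in\B$. Hence $\B^0\subset\B^\eps\subset\B$, so $\B^\eps$ is admissible and satisfies \eqref{C}. We mark its functions with the superscript $\eps$. Outside $U_1$ we have $b^\eps=b$, while
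\[
Q^\eps(y,r)=\max_{\theta\ge0}\big(\beta(\theta,y)-\psi(\theta)r\big)\qquad\text{for }y\in U_1 .
\]
The set $\Omega_0\cap U_1$ misses $D$, so $\tilde q^\eps=\tilde q=w_1$ on it. Thus $\tilde q^\eps=\tilde q$ on all of $\Omega_0$. On $\Omega_1\setminus D$ we have $q^\eps=q=w_0$. On $D_1$ we have $q^\eps(y)=Q^\eps(y,w_1(y))$, and this equals $q(y)$ when $\vartheta(y,w_1(y))\le\theta_0$. By \eqref{tozero}, $q^\eps=q$ in a neighborhood of $\Omega_1\setminus D$. In view of Lemma \ref{crit2}, the solution attached to $\B^\eps$ is classical once we know that $Q^\eps$ is $C^2$ on $\Gamma$.

\emph{Step 3: smoothness of $Q^\eps$.} Let $(y,r)\in\Gamma$. The function $\hat r\mapsto\hat r-r\psi'(\vartheta(y,\hat r))$ has derivative at least $1$. It is nonpositive at $\hat r=r$, and tends to $r^*-r>0$ as $\hat r\uparrow r^*$. So it has a unique zero $\hat r(y,r)\in[r,r^*)$, which is $C^1$ by the implicit function theorem. Put $\hat\theta=\vartheta(y,\hat r)$. This number maximizes $\beta(\theta,y)-\theta\hat r$. It also maximizes $\theta\hat r-\psi(\theta)r$, because $\hat r=r\psi'(\hat\theta)$. Adding the two functions gives
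\[
Q^\eps(y,r)=Q(y,\hat r)+\hat\theta\hat r-\psi(\hat\theta)r .
\]
In the differential of the right side, the terms in $d\hat r$ and $d\hat\theta$ vanish. So $\nabla_yQ^\eps=\nabla_yQ(y,\hat r)$ and $\partial_rQ^\eps=-\psi(\hat\theta)$, and both are $C^1$.

Finally, at $(y_0,w_1(y_0))$ we have $\hat\theta>\theta_0$. Otherwise $\psi'(\hat\theta)=1$, so $\hat r=r$ and $\hat\theta=\vartheta(y_0,w_1(y_0))>\theta_0$. It follows that $q^\eps(y_0)$ is strictly decreasing in $\eps$, and the solutions are distinct.
\end{proof}

\begin{thm}\label{Main3}
Let $u_0,u_1\in\cS_2$.

(i) The path $\bar u$ is a classical solution if and only if \eqref{H2} holds.

(ii) The Dirichlet problem \eqref{PMA} has exactly one classical solution if and only if \eqref{H1} and \eqref{H2} hold. That solution is $\bar u$.

(iii) If only \eqref{H1} holds, there is no classical solution. If only \eqref{H2} holds, there is a continuum of them. If neither holds, there is either none or a continuum.
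\end{thm}

\begin{proof}
For $\bar u$, condition \eqref{C} holds, $q=w_0$ on $\Omega_1$, and $\tilde q=w_1$ on $\Omega_0$. So (i) follows from Lemma \ref{crit2} and \eqref{onOmega}.

If \eqref{H1} holds, Theorem \ref{Main2} shows that $\bar u$ is the only candidate, and (i) decides whether it is classical. If \eqref{H1} fails and \eqref{H2} holds, the functions in \eqref{qeps} are $C^2$. By Lemma \ref{crit2}, the solutions constructed in Theorem \ref{Main2} are then all classical. If both conditions fail, any classical solution differs from $\bar u$, and Proposition \ref{deform} applies.
\end{proof}

\begin{cor}\label{same}
If the polar gradients of $u_0,u_1\in\cS_2$ have the same image, then $\bar u$ is a classical solution. Every other weak solution has a slice that is affine on a half-line.
\end{cor}

\begin{proof}
Condition \eqref{H2} follows from \eqref{onOmega}. Now apply Theorems \ref{Main2} and \ref{Main3}(i).
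\end{proof}

This contains \cite[Theorem 7.1]{AR}. There $\Omega_0=\Omega_1=\R^n\setminus\{0\}$, and $\bar u_t$ is nonlinear at infinity because $\Omega_t\supset\Omega_0\cap\Omega_1$.

\section{Examples}\label{SecEx}

\begin{example}\label{ex1}
Let $u_i(x)=f_i(|x|)$ belong to $\cS_2$, and put
\[
\rho_i=\lim_{r\to\infty}\big(r-f_i(r)/f_i'(r)\big)\in(0,\infty].
\]
Then $\Omega_i=\{|y|>1/\rho_i\}$, and \emph{there is exactly one classical solution if and only if $\rho_0=\rho_1$.} Sufficiency is Corollary \ref{same}. If $\rho_0<\rho_1$, say, choose $z$ whose norm is the value of $(w_0+w_1)(y)/|y|$ on the sphere $|y|=1/\rho_0$. Then $\ip z\cdot\le w_0+w_1$ on $\Omega_0\cap\Omega_1$. The sphere lies in $\Omega_1$, so $|z|>(b_0+b_1)(y)/|y|$. The inequality therefore fails at small positive multiples of $z$, and \eqref{H1} is violated. The data covered by \cite{AR} are those with $\rho_0=\rho_1=\infty$.
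\end{example}

\begin{example}\label{ex2}
Define $u\ge0$ by $tu^2+u=|x|^2/2$, so that
\[
u_0=\tfrac12|x|^2,\qquad u_1=\tfrac12\big(\sqrt{1+2|x|^2}-1\big).
\]
The set $\K_u=\{0\le t\le 1,\ s\ge0,\ s+t\ge|z|^2/2\}$ is convex and is ruled in the direction $(1,0,-1)$. So $u$ is a real analytic classical solution. Here $w_0=|y|^2/2$, while $w_1=\sqrt2\,|y|$ for $|y|\le\sqrt2$ and $w_1=1+|y|^2/2$ otherwise. Thus \eqref{H2} fails. By Theorem \ref{Main3} there is a continuum of classical solutions, and \eqref{ubar} is not among them.

In fact $\bar u_t$ is not $C^2$ for $0<t<1$. At corresponding points the radial profiles satisfy $\bar u_t''\,\bar w_t''=(\bar u_t\bar w_t)^{-3}$, by the formulas in the proof of Lemma \ref{smooth}, and $\bar w_t''$ jumps from $1-t$ to $1$ at $|y|=\sqrt2$. So Theorem \ref{Reg} is sharp.
\end{example}

\begin{example}\label{ex3}
Let $u_0=|x|^2/2$, and let $u_1$ be the polar of $w_1=|y|+(|y|-1)_+^{3/2}$. On $\Omega_1=\{|y|>1\}$ the function $w_1$ is smooth with positive definite Hessian, and $\nabla^\circ w_1$ maps $\Omega_1$ onto $\R^n\setminus\{0\}$. So $u_1\in\cS_2$ by Lemma \ref{smooth}. For a classical solution, $\tilde q$ would be $C^2$ on $\Omega_0=\R^n\setminus\{0\}$, and by \eqref{C} it would equal $w_1$ on $\Omega_1$. But $\nabla^2w_1$ is unbounded as $|y|\downarrow1$. Hence these data admit no classical solution. Both \eqref{H1} and \eqref{H2} fail here and in Example \ref{ex2}, so both alternatives in the last case of Theorem \ref{Main3} occur.
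\end{example}

\begin{thebibliography}{CNS}

\bibitem[ALL]{ALL} O. Alvarez, J.-M. Lasry, P.-L. Lions, Convex viscosity solutions and state constraints, J. Math. Pures Appl. 76 (1997), 265--288.

\bibitem[AM]{AM} S. Artstein-Avidan, V. Milman, Hidden structures in the class of convex functions and a new duality transform, J. Eur. Math. Soc. 13 (2011), 975--1004.

\bibitem[AR]{AR} S. Artstein-Avidan, Y.A. Rubinstein, Analysis of polarity, arXiv:1312.2516. Published as: Differential analysis of polarity: polar Hamilton--Jacobi, conservation laws, and Monge Amp\`ere equations, J. Anal. Math. 132 (2017). Statement numbers refer to the arXiv version.

\bibitem[ASW]{ASW} S. Artstein-Avidan, S. Sadovsky, K. Wyczesany, Optimal measure transportation with respect to non-traditional costs, arXiv:2104.04838.

\bibitem[CNS]{CNS} L. Caffarelli, L. Nirenberg, J. Spruck, The Dirichlet problem for the degenerate Monge--Amp\`ere equation, Rev. Mat. Iberoamericana 2 (1986), 19--27.

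\bibitem[LW]{LW} Q.-R. Li, X.-J. Wang, Regularity of the homogeneous Monge--Amp\`ere equation, Discrete Contin. Dyn. Syst. 35 (2015), 6069--6084.

\bibitem[OS]{OS} A.M. Oberman, L. Silvestre, The Dirichlet problem for the convex envelope, Trans. Amer. Math. Soc. 363 (2011), 5871--5886.

\bibitem[RT]{RT} J. Rauch, B.A. Taylor, The Dirichlet problem for the multidimensional Monge--Amp\`ere equation, Rocky Mountain J. Math. 7 (1977), 345--364.

\bibitem[Ro]{Ro} R.T. Rockafellar, Convex Analysis, Princeton University Press, 1970.

\bibitem[RW]{RW} R.T. Rockafellar, R.J.-B. Wets, Variational Analysis, Springer, 1998.

\bibitem[RZ]{RZ} Y.A. Rubinstein, S. Zelditch, The Cauchy problem for the homogeneous Monge--Amp\`ere equation, II. Legendre transform, Adv. Math. 228 (2011), 2989--3025.

\bibitem[TU]{TU} N.S. Trudinger, J.I.E. Urbas, On second derivative estimates for equations of Monge--Amp\`ere type, Bull. Austral. Math. Soc. 30 (1984), 321--334.

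\end{thebibliography}
\end{document}
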